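\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\def\dx{\,{\rm d}x}
\def\dy{\,{\rm d}y}
\def\dr{\,{\rm d}r}
\def\dmu{\,{\rm d}\mu}
\def\ddt{\frac{\rm d}{{\rm d}t}}
\def\tbl{T_{\rm b}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[$8\pi$ concentration by three moments]{Concentration of mass $8\pi$ for $N$-symmetric solutions\\ of the Keller--Segel system: a proof by three moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Biler, Karch and Zienkiewicz that an $N$-symmetric solution of the planar Keller--Segel system, with $N$ large compared with its mass $M$, concentrates at most $8\pi$ at the origin when it blows up. The proof uses only the local moments of orders $0$, $2$ and $N+2$, and works under the explicit condition $M\le 2\pi(N+2)$. A brief proof of the blowup criterion of the same authors for radial solutions in any dimension is also included.
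\end{abstract}

\maketitle

\section{Introduction}

This note concerns nonnegative solutions of the parabolic-elliptic Keller--Segel system in $\R^d$, $d\ge2$,
\begin{equation}\label{KS}
u_t=\Delta u-\nabla\cdot(u\nabla v),\qquad -\Delta v=u,\qquad u(\cdot,0)=u_0\ge0,
\end{equation}
which describes cells of density $u$ that diffuse and drift up the gradient of a signal $v$ of their own making. The second equation means that $\nabla v=-\sigma_d^{-1}(x|x|^{-d})*u$, where $\sigma_d$ is the area of the unit sphere. Solutions are classical: they belong to $C([0,\tbl);L^1(\R^d))$, and they are smooth and bounded for $t$ in compact subsets of $(0,\tbl)$, where $\tbl$ is the maximal existence time. The mass $M=\int u(x,t)\dx$ does not depend on $t$, and the system is invariant under the scaling
\begin{equation}\label{scale}
u(x,t)\longmapsto\lambda^2u(\lambda x,\lambda^2t),\qquad\lambda>0,
\end{equation}
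which preserves $M$ if $d=2$. In the plane each $0\le u_0\in L^1$ generates a unique solution, and $\tbl<\infty$ exactly when $M>8\pi$; see \cite{BM,W}.

Biler, Karch and Zienkiewicz \cite{BKZ} proved two theorems on the blowup of symmetric solutions. The first and easier one is a local criterion for radial data, which we state in the following form.

\begin{theorem}[Radial blowup criterion]\label{radi}
Let $d\ge2$ and let $0\le u_0\in L^1(\R^d)$ be radial. If
\[
R^{2-d}\int_{\{|x|\le R\}}\Big(1-\frac{|x|^2}{R^2}\Big)u_0(x)\dx>2d\sigma_d
\]
for some $R>0$, then $\tbl<\infty$ for the corresponding radial solution.
\end{theorem}

\begin{remark}
In \cite[Th.~1.1]{BKZ} the weight is squared, hence smaller, and the constant is $(d+2)^2\sigma_d/4\ge2d\sigma_d$. So Theorem~\ref{radi} contains that result. Our proof is a small variation of theirs, and moment arguments of this kind are much older, cf.~\cite{BHN}. See \cite{BZ2} for finer criteria.
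\end{remark}

Our real subject is the main theorem of \cite{BKZ}, which bounds the mass of the singularity in the plane. Identify $\R^2$ with $\mathbb C$, and call $u_0$ {\em $N$-symmetric} if $u_0(\omega x)=u_0(x)$ whenever $\omega^N=1$. By uniqueness the solution keeps this symmetry. Radial functions are $N$-symmetric for every $N$.

\begin{theorem}[At most $8\pi$ concentrates]\label{symm}
Let $0\le u_0\in L^1(\R^2)$ be $N$-symmetric, with mass
\begin{equation}\label{MN}
8\pi<M\le2\pi(N+2).
\end{equation}
Then $\tbl<\infty$, and
\[
\limsup_{t\to\tbl,\ R\to0}\ \int_{\{|x|\le R\}}u(x,t)\dx\le8\pi .
\]
\end{theorem}

This is \cite[Th.~1.3]{BKZ}, where $M/N$ is required to lie below an unspecified small constant. Condition \eqref{MN} holds as soon as $M/N\le 2\pi$. As in \cite[Cor.~1.4]{BKZ}, the continuation theorem of \cite{BZ} turns the inequality into an equality. No assumption on the second moment is needed.

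\begin{corollary}\label{cor}
In the situation of Theorem~\ref{symm},
\[
\lim_{R\to0}\liminf_{t\to\tbl}\int_{\{|x|\le R\}}u(x,t)\dx
=\lim_{R\to0}\limsup_{t\to\tbl}\int_{\{|x|\le R\}}u(x,t)\dx=8\pi .
\]
\end{corollary}

We know of two earlier routes to this theorem. The proof in \cite{BKZ} combines a uniform bound for the blowup time, obtained by an induction on the excess mass, with an estimate for the loss of mass from annuli, obtained by cutting the interaction integral into sectors and dyadic pieces. It then constructs infinitely many disjoint annuli, each carrying a fixed amount of mass.

The other route is the general theory of mass quantization of Suzuki \cite{S,S2} and of Chen, Li and Wang \cite{CLW}. It rests on $\varepsilon$-regularity and on the analysis of measures arising as limits of sequences of solutions. According to \cite{CLW}, a singularity has mass $8\pi k$, and its parabolic rescalings subconverge to $k$ distinct atoms of mass $8\pi$. Under $N$-symmetry either $k=1$ or $k\ge N$. This longer route thus leads to the range $M<8\pi N$, which is wider than ours.

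The proof below needs none of these tools. Its new ingredient is the observation that, under \eqref{MN}, {\em diffusion dominates attraction in the evolution of the moment of order $N+2$}. After averaging over the rotations, this is just the triangle inequality for the points $x^N$ and $y^N$. Now magnify the solution near the origin at the time $\tbl$. The local moment of order $N+2$ is small at the final time, so it was small before. Hence the local second moment is small as well, while the local mass stays close to the mass $m$ of the singularity. The derivative of the second moment is then close to $4m-m^2/(2\pi)$, and this number must vanish.

The remaining ingredients are borrowed. The symmetrized identity \eqref{weak}, the limit measure at the blowup time and local second moments are standard; see Senba and Suzuki \cite{SS} and Nagai \cite{N}. The equation $4m-m^2/(2\pi)=0$ also identifies the atoms in \cite[Sec.~5]{CLW}. There it is derived at an interior time, at which the second moment has a minimum, and that argument is not available at the endpoint $\tbl$. The idea of seeking an inequality $H'\ge-CH$ for a weight vanishing at zero and at infinity comes from \cite[Prop.~3.9]{BKZ}. Averaging the kernel over a finite rotation group is familiar from the Euler equations; see Elgindi and Jeong \cite{EJ}.

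\begin{remark}
Some relation between $M$ and $N$ is necessary. Two colliding peaks can form a singularity of mass $16\pi$, as predicted in \cite{SSV} and proved in \cite{CGMN}. For radial solutions much more than the mass of the singularity is now known, see \cite{BC}.
\end{remark}

\subsection*{Notations}
We write $B$ for the closed unit ball, and omit the domain of integration when it is the whole space. In Section~\ref{sec:8pi}, the constants $C$ and those implied by $O(\cdot)$ depend only on $M$, $N$ and the weight function in use. In particular, they are the same for all rescalings of a solution.

\section{Proof of the radial criterion}

\begin{proof}[Proof of Theorem \ref{radi}]
By \eqref{scale} we may take $R=1$. Put
\[
Q(r,t)=\int_{\{|x|\le r\}}u\dx,\qquad a(t)=Q(1,t),\qquad w(t)=\int_B(1-|x|^2)u\dx .
\]
The divergence theorem gives $x\cdot\nabla v=-\sigma_d^{-1}|x|^{2-d}Q(|x|,t)$. Integrating by parts in $B$, and using $r^{2-d}\ge1$ for $r\le1$, we get
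\[
w'=2\int_{\partial B}u\,{\rm d}S-2da+\frac2{\sigma_d}\int_0^1r^{2-d}QQ_r\dr
\ \ge\ \frac{a(a-2d\sigma_d)}{\sigma_d}.
\]
Since $a\ge w$ and $w(0)>2d\sigma_d$, the function $w$ grows at least linearly. But $w\le M$, so $\tbl<\infty$.
\end{proof}

\section{Concentration of mass $8\pi$}\label{sec:8pi}

From now on $d=2$. We first reduce the evolution of a moment to the unit disc (Lemma~\ref{loc}), and then apply the symmetry to the moment of order $N+2$ (Proposition~\ref{key}).

\subsection{Local moments}

If $f\in C^2(\R^2)$ is bounded together with its first and second derivatives, then
\begin{equation}\label{weak}
\ddt\int fu\dx=\int\Delta f\,u\dx-\frac1{4\pi}\iint K_f(x,y)\,u(x,t)u(y,t)\dx\dy,
\end{equation}
where
\[
K_f(x,y)=\frac{(\nabla f(x)-\nabla f(y))\cdot(x-y)}{|x-y|^2},\qquad |K_f|\le\|D^2f\|_\infty .
\]
For compactly supported $f$, integrate by parts and symmetrize in $x$ and $y$. The general case follows by cutting off $f$ and using dominated convergence in the time-integrated identity. Set
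\[
a(t)=\int_Bu(x,t)\dx,\qquad E(t)=\int_{\{|x|>1\}}\frac{u(x,t)}{|x|}\dx .
\]

\begin{lemma}\label{loc}
If in addition $|D^2f(x)|\le C/|x|$, then
\[
\ddt\int fu\dx=\int_B\Delta f\,u\dx-\frac1{4\pi}\iint_{B\times B}K_f(x,y)\,u(x,t)u(y,t)\dx\dy+O(E).
\]
In particular,
\begin{align}
\ddt\int fu\dx&=O(E)&&\text{if $f=1$ on $B$},\label{zero}\\
\ddt\int fu\dx&=4a-\frac{a^2}{2\pi}+O(E)&&\text{if $f=|x|^2$ on $B$}.\label{two}
\end{align}
\end{lemma}

\begin{proof}
The integral of $\Delta f\,u$ outside $B$ is clearly $O(E)$. As $K_f$ is symmetric, it remains to check that $|K_f(x,y)|\le C/|x|$ for $|x|>1$ and all $y$. If $|x-y|\ge|x|/2$, this holds because $\nabla f$ is bounded. Otherwise $|D^2f|\le 2C/|x|$ on the segment from $x$ to $y$, and the mean value inequality applies. For \eqref{two}, note that $\Delta f=4$ on $B$ and $K_f=2$ on $B\times B$.
\end{proof}

\subsection{The moment of order $N+2$}

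Fix a smooth function $0\le\chi\le1$ with $\chi=1$ on $B$ and $\chi(x)=0$ for $|x|\ge2$. Define
\[
\Phi(x)=\chi(x)|x|^{N+2}+\frac{1-\chi(x)}{|x|},\qquad H(t)=\int\Phi(x)u(x,t)\dx .
\]
The weight $\Phi$ satisfies the assumptions of Lemma~\ref{loc}. It vanishes at zero and at infinity, and is positive elsewhere. Since $\Phi(x)\ge1/|x|$ outside $B$, we have $E\le H$.

\begin{proposition}\label{key}
Every $N$-symmetric solution of mass $M\le2\pi(N+2)$ satisfies $H'\ge-CH$.
\end{proposition}

\begin{proof}
For $x,y\in B$ we have, in complex notation,
\[
\Delta\Phi(x)=(N+2)^2|x|^N,\qquad K_\Phi(x,y)=(N+2)\operatorname{Re}\frac{|x|^Nx-|y|^Ny}{x-y}.
\]
Write $X=x^N$ and $Y=y^N$, and disregard the null set where $X=Y$. Logarithmic differentiation of $x^N-y^N=\prod_{\omega^N=1}(x-\omega y)$ in $x$ and in $y$ gives
\[
\frac1N\sum_{\omega^N=1}\frac{x}{x-\omega y}=\frac{X}{X-Y},\qquad
\frac1N\sum_{\omega^N=1}\frac{\omega y}{x-\omega y}=\frac{Y}{X-Y}.
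\]
Therefore
\begin{equation}\label{avg}
\frac1N\sum_{\omega^N=1}K_\Phi(x,\omega y)=(N+2)\operatorname{Re}\frac{|X|X-|Y|Y}{X-Y}\le(N+2)\big(|X|+|Y|\big),
\end{equation}
by the triangle inequality applied to $|X|X-|Y|Y=|X|(X-Y)+(|X|-|Y|)Y$.

Since $u(\omega y,t)=u(y,t)$, the kernel in Lemma~\ref{loc} may be replaced by its average \eqref{avg}. This yields
\[
H'\ge(N+2)\Big(N+2-\frac{a}{2\pi}\Big)\int_B|x|^Nu\dx-CE .
\]
The first term is nonnegative because $a\le M\le2\pi(N+2)$, and $E\le H$.
\end{proof}

\subsection{Proofs of the concentration results}

\begin{proof}[Proof of Theorem \ref{symm}]
We first recall why $\tbl<\infty$. Let $J=\int fu\dx$ with $f=\chi|x|^2+1-\chi$. As $f\ge1$ outside $B$, we have $E\le M-a\le J$, so \eqref{two} gives $J'\le-c+CJ$ with $c=M^2/(2\pi)-4M>0$. After the scaling \eqref{scale} with a large $\lambda$ we have $CJ(0)<c/2$. Then $J'\le-c/2$ as long as the solution exists, and $J\ge0$ forces $\tbl<\infty$.

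By \eqref{weak}, the function $\int fu\dx$ has a bounded time derivative for each $f\in C_c^\infty(\R^2)$, so it has a limit as $t\to\tbl$. Such $f$ are dense in the space $C_0(\R^2)$ of continuous functions vanishing at infinity, and $\|u(t)\|_1=M$. Hence there is a finite measure $\mu\ge0$ such that $\int fu\dx\to\int f\dmu$ for all $f\in C_0(\R^2)$. We claim that
\begin{equation}\label{claim}
m:=\mu(\{0\})\ \text{ equals $0$ or $8\pi$.}
\end{equation}

For $0<\lambda<\sqrt{\tbl}$ consider
\[
u_\lambda(x,s)=\lambda^2u(\lambda x,\tbl+\lambda^2s),\qquad -1\le s<0 .
\]
These are $N$-symmetric solutions of mass $M$. Denote their quantities $a,E,H$ by $a_\lambda,E_\lambda,H_\lambda$. For $f\in C_0(\R^2)$, dominated convergence gives
\begin{equation}\label{end}
\lim_{s\to0}\int f(x)u_\lambda(x,s)\dx=\int f(x/\lambda)\dmu(x)\longrightarrow mf(0)\qquad\text{as }\lambda\to0 .
\end{equation}
In the next three steps, all limits are taken as $\lambda\to0$ and are uniform in $s\in[-1,0)$.

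\smallskip
{\em Order $N+2$.} By Proposition~\ref{key}, the function $e^{Cs}H_\lambda(s)$ is nondecreasing. Since $\Phi(0)=0$, relation \eqref{end} shows that
\[
E_\lambda(s)\le H_\lambda(s)\le e^C\int\Phi(x/\lambda)\dmu(x)\longrightarrow0 .
\]

{\em Order $0$.} By \eqref{zero}, the derivative of $\int\chi u_\lambda\dx$ tends to $0$. Together with \eqref{end}, this gives $\int\chi u_\lambda\dx\to m$. That integral differs from $a_\lambda$ by at most $2E_\lambda$, so $a_\lambda\to m$.

\smallskip
{\em Order $2$.} Let $I_\lambda=\int\chi|x|^2u_\lambda\dx$. For each $\delta>0$ there is $C_\delta$ with $\chi|x|^2\le\delta+C_\delta\Phi$. Thus $0\le I_\lambda\le\delta M+C_\delta H_\lambda$, and $I_\lambda\to0$. On the other hand, \eqref{two} gives $I_\lambda'\to4m-m^2/(2\pi)$. Integrating over $[-1,-\frac12]$ we find $4m-m^2/(2\pi)=0$, which is \eqref{claim}.

\smallskip
Finally, $\int_{\{|x|\le R\}}u\dx\le\int\chi(x/\lambda)u\dx$ whenever $R\le\lambda$. So the upper limit in the theorem is at most $\int\chi(x/\lambda)\dmu$ for every $\lambda>0$, and this integral tends to $m\le8\pi$ as $\lambda\to0$.
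\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We use \cite[Th.~1.1]{BZ}, rescaled by \eqref{scale}: if a smooth datum $0\le u_0\in L^1\cap L^\infty$ of mass $M$ has mass at most $8\pi-\varepsilon$ in every disc of radius $\delta$, then the solution exists for at least a time $t_0(M,\varepsilon,\delta)>0$.

Suppose that $m=0$. Then there is $\varrho>0$ such that $\int_{\{|x|\le2\varrho\}}u\dx\le4\pi$ for all $t$ close to $\tbl$. By \eqref{MN} we have $N\ge3$ and $M/N<4\pi$. Take $0<\delta<\varrho\sin(\pi/N)$, and consider a disc of radius $\delta$ centered at $x_0$. If $|x_0|\le\varrho$, it lies in $\{|x|\le2\varrho\}$. If $|x_0|>\varrho$, its $N$ rotated copies are disjoint, so it carries mass at most $M/N$. In both cases the mass is at most $4\pi$. Restarting from a time close to $\tbl$, we continue the solution beyond $\tbl$, a contradiction.

Hence $m=8\pi$ by \eqref{claim}. As $t\to\tbl$, the lower and upper limits of $\int_{\{|x|\le R\}}u\dx$ lie between $\mu(\{|x|<R\})$ and $\mu(\{|x|\le R\})$. Both of these tend to $m$ as $R\to0$.
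\end{proof}

\begin{remark}
Theorem~\ref{symm} and Corollary~\ref{cor} remain true for $8\pi<M<4\pi N$. Indeed, replace the exponent $N+2$ in $\Phi$ by $kN+2$, with an integer $k\ge1$. The differential of the map $Z\mapsto|Z|^kZ$ has norm $(k+1)|Z|^k$, which is a convex function of $Z$. So the quotient that now appears in \eqref{avg} satisfies
\[
\left|\frac{|X|^kX-|Y|^kY}{X-Y}\right|\le\frac{k+1}2\big(|X|^k+|Y|^k\big).
\]
Proposition~\ref{key} then holds for $M\le4\pi(kN+2)/(k+1)$, and this bound tends to $4\pi N$ as $k\to\infty$. The other arguments are unchanged.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BM} J. Bedrossian, N. Masmoudi, {\em Existence, uniqueness and Lipschitz dependence for Patlak--Keller--Segel and Navier--Stokes in $\R^2$ with measure-valued initial data}, arXiv:1205.1551.

\bibitem{BHN} P. Biler, D. Hilhorst, T. Nadzieja, {\em Existence and nonexistence of solutions for a model of gravitational interaction of particles, II}, Colloq. Math. {\bf 67} (1994), 297--308.

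\bibitem{BKZ} P. Biler, G. Karch, J. Zienkiewicz, {\em Optimal criteria for blowup of radial and $N$-symmetric solutions of chemotaxis systems}, arXiv:1407.4501.

\bibitem{BZ} P. Biler, J. Zienkiewicz, {\em Existence of solutions for the Keller--Segel model of chemotaxis with measures as initial data}, Bull. Pol. Acad. Sci. Math. {\bf 63} (2015), 41--51.

\bibitem{BZ2} P. Biler, J. Zienkiewicz, {\em Blowing up radial solutions in the minimal Keller--Segel model of chemotaxis}, arXiv:1807.02633.

\bibitem{BC} F. Buseghin, C. Collot, {\em Classification of the dynamics of radial solutions to the 2D parabolic-elliptic Keller--Segel system}, arXiv:2606.20870.

\bibitem{CLW} H. Chen, J.-M. Li, K. Wang, {\em Blow up analysis for Keller--Segel system}, arXiv:2210.12299.

\bibitem{CGMN} C. Collot, T.-E. Ghoul, N. Masmoudi, V. T. Nguyen, {\em Singularity formed by the collision of two collapsing solitons in interaction for the 2D Keller--Segel system}, arXiv:2409.05363.

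\bibitem{EJ} T. M. Elgindi, I.-J. Jeong, {\em Symmetries and critical phenomena in fluids}, arXiv:1610.09701.

\bibitem{N} T. Nagai, {\em Blowup of nonradial solutions to parabolic-elliptic systems modeling chemotaxis in two-dimensional domains}, J. Inequal. Appl. {\bf 6} (2001), 37--55.

\bibitem{SSV} Y. Seki, Y. Sugiyama, J. J. L. Vel\'azquez, {\em Multiple peak aggregations for the Keller--Segel system}, arXiv:1203.0916.

\bibitem{SS} T. Senba, T. Suzuki, {\em Chemotactic collapse in a parabolic-elliptic system of mathematical biology}, Adv. Differential Equations {\bf 6} (2001), 21--50.

\bibitem{S} T. Suzuki, {\em Free Energy and Self-Interacting Particles}, Birkh\"auser, Boston, 2005.

\bibitem{S2} T. Suzuki, {\em Residual vanishing for blowup solutions to 2D Smoluchowski--Poisson equation}, arXiv:1502.01795.

\bibitem{W} D. Wei, {\em Global well-posedness and blow-up for the 2-D Patlak--Keller--Segel equation}, J. Funct. Anal. {\bf 274} (2018), 388--401.

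\end{thebibliography}

\end{document}
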